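\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SN}{\mathfrak{S}_N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{rems}[subsection]{Remarks}

\title[A short proof of the orthosymplectic FFT]{A short proof of the first
fundamental theorem for the orthosymplectic super group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the first fundamental theorem of invariant theory for the
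orthosymplectic super group by linear algebra. An invariant polynomial in a
matrix $T$ is written as a polynomial in $T^*T$ by a closed formula, which
need only be checked on diagonal matrices. Maschke's theorem then finishes
the proof. The formula also holds for the periplectic super group. A separate
computation with minors shows that Sergeev's super Pfaffian has no poles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Consider a non degenerate symmetric bilinear form $B$ on a complex vector
space $V$ of finite dimension. For $N=2d$, the linear form
\begin{equation}\label{beta}
 \beta=B^{\otimes d}:\quad v_1\otimes\dots\otimes v_N\longmapsto
 B(v_1,v_2)\cdots B(v_{N-1},v_N)
\end{equation}
is fixed by the orthogonal group. So are the forms $\beta\circ\sigma$, for
$\sigma$ in the symmetric group $\SN$. According to the first fundamental
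theorem (FFT), they span all invariant linear forms on $V^{\otimes N}$
\cite{Weyl}.

Atiyah, Bott and Patodi \cite[Appendix 1]{ABP} study an invariant form $f$
through the polynomials $P(T)=f(Tv_1\otimes\dots\otimes Tv_N)$ on $\End(V)$.
These satisfy $P(gT)=P(T)$ for $g$ orthogonal. The main step is to show that
such a $P$ is a \emph{polynomial} in $T^*T$, where $T^*$ is the adjoint
of~$T$.

\subsection{}
Now let $V=V_0\oplus V_1$ be a super vector space of dimension $m|2n$. Let
$B$ be non degenerate, even, and symmetric in the super sense, and let $\SN$
act on $V^{\otimes N}$ with the sign rule. The FFT remains true, for all $m$,
$n$ and $N$, with the super group $\OSp(V)$ in place of the orthogonal group.

The result goes back to Sergeev \cite{Ser}, who works with the decomposition
of tensor powers into irreducible $\mathfrak{gl}(V)$-modules. Lehrer and
Zhang \cite{LZ1} carried out the method of \cite{ABP} over an infinite
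Grassmann algebra. Ehrig and Stroppel \cite{ES} gave a diagrammatic argument
in degrees bounded in terms of $\dim V$. The shortest general proof known to
us is that of Deligne, Lehrer and Zhang \cite{DLZ}. They identify
$\GL(V)/\OSp(V)$ with the super scheme of non degenerate forms, and extend
functions to the degenerate forms, first in codimension one by faithfully
flat descent, then across codimension two. Both \cite{LZ1} and \cite{DLZ} end
by quoting the FFT for the super group $\GL(V)$.

\subsection{}
We avoid the extension problem by writing down the required polynomial. If
$P$ is homogeneous of degree $2d$ and $P(gT)=P(T)$ for $g$ in $\OSp(V)$, then
\begin{equation}\label{formula}
 P(T)=\text{coefficient of $t^d$ in }P\bigl((1+t\,T^*T)^{1/2}\bigr),
\end{equation}
the square root being given by the binomial series. The right side is
visibly a polynomial in $T^*T$. To prove the identity one may assume that
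$T^*T$ is diagonalizable, with eigenvalues $\lambda_i$. Invariance under
changes of sign then shows that $P(T)=Q(\lambda_1,\dots,\lambda_r)$ with $Q$
homogeneous of degree $d$, and \eqref{formula} says only that this is the
coefficient of $t^d$ in $Q(1+t\lambda_1,\dots,1+t\lambda_r)$.

The complete proof of the FFT is in \S\S2--3. It uses no algebraic geometry,
no highest weights, and neither the classical FFT nor the FFT for $\GL(V)$.
Beyond linear algebra, the only result quoted is Maschke's theorem for $\SN$.

\subsection{}
We have not found \eqref{formula} in the literature. The other ingredients
are known. The passage from $f$ to $P$ is from \cite{ABP}, and the existence
of a factorization through $T^*T$ in the super case is the Key Lemma of
\cite{LZ1} and Theorem~3.4 of \cite{DLZ}. Blocks of dimension $1|0$ and $0|2$
also appear in \cite[3.9, 3.10]{DLZ}. Restricting an invariant to diagonal
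matrices is the device of Chevalley's restriction theorem. Lemma~\ref{blocks}
is standard perturbation theory; for the diagonalization of generic super
matrices, see Berezin \cite{Ber}. Lemma~\ref{schur} is a form of the
elementary half of Schur--Weyl duality (see \cite{Gr}, and \cite{BR} for the
super case). We prove everything that we use.

\subsection{}
The last two sections recover the remaining results of \cite{DLZ}, and are
not needed for the orthosymplectic FFT. In \S4 we prove \eqref{formula} for
an odd form $B$, which gives the FFT for the periplectic super group. In \S5
we treat the super Pfaffian.

\section{Tools from linear algebra}

\subsection{}
Vector spaces are complex, finite dimensional and $\Z/2$-graded, and tensor
products obey the sign rule. A \emph{test algebra} is a finite dimensional
super commutative algebra $R=\C\oplus\m$, with $\m$ a nilpotent ideal. For a
vector space $U$, put $U_R=U\otimes R$. The even elements of $U_R$ are the
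\emph{$R$-points} of $U$. A linear form $\varphi$ on $U$, of any parity, is
extended to $U_R$ by $\varphi(u\otimes a)=\varphi(u)a$.

A \emph{polynomial} on $U$ is an element of $\Sym(U^\vee)$, that is, a
polynomial in the even and odd coordinates of $U$. At an $R$-point it takes a
value in $R$. A polynomial is determined by its Taylor expansion at one
point:

\begin{lemma}\label{taylor}
Fix $a\in U_0$. If a polynomial $P$ on $U$ vanishes at all $R$-points
$x\equiv a \bmod\m$, for all test algebras $R$, then $P=0$.
\end{lemma}

\begin{proof}
By translation we may assume $a=0$. Let $R$ be the quotient of $\Sym(U^\vee)$
by the terms of degree $>\deg P$, and let $x$ be the point whose coordinates
are the classes of the coordinate functions. Then $P(x)$ is the class of $P$.
\end{proof}

\subsection{}\label{forms}
Fix a vector space $V$ with a homogeneous basis $(e_i)$, and a linear form
$B$ on $V\otimes V$ which is non degenerate and symmetric. In this section
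$B$ may be even or odd. We write $B(x,y)$ for $B(x\otimes y)$. Symmetry means
that $B(x,y)=(-1)^{|x||y|}B(y,x)$ for homogeneous $x,y$ in $V$, hence also in
$V_R$.

The $R$-points of $\End(V)$ are the even $R$-linear endomorphisms $T$ of
$V_R$. We call them \emph{operators}. Their coordinates are the entries
$T_{ij}$, given by $Te_j=\sum_i e_iT_{ij}$. The \emph{adjoint} $T^*$ is the
operator such that $B(Tx,y)=B(x,T^*y)$. One has $T^{**}=T$ and
$(ST)^*=T^*S^*$. We record two facts.
\begin{enumerate}[(a)]
\item The entries of $T^*T$ are linear combinations, with constant
coefficients, of the $B(Te_k,Te_j)$. Indeed,
$B(Te_k,Te_j)=\sum_iB(e_k,e_i)(T^*T)_{ij}$, and the matrix of $B$ is
invertible.
\item If $A^*=A$ and $u\in V_1$, then $B(u,Au)=0$. Indeed,
$B(u,Au)=B(Au,u)=-B(u,Au)$.
\end{enumerate}

\subsection{}\label{invariance}
The super group $G$ of automorphisms of $(V,B)$ is given by
$G(R)=\{g\mid g^*g=1\}$. A linear form $f$ on $V^{\otimes N}$ is
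\emph{invariant} if $f\circ g^{\otimes N}=f$ for all $g\in G(R)$ and all
super commutative algebras $R$. We shall use this only for test algebras.

A polynomial $P$ on $\End(V)$ is \emph{left invariant} if $P(gT)=P(T)$ for
all test algebras $R$, all operators $T$ and all $g\in G(R)$. In that case
\begin{equation}\label{polar}
 P(T)=P(S)\qquad\text{whenever $T^*T=S^*S$ and this operator is invertible,}
\end{equation}
because $S$ is then invertible and $TS^{-1}\in G(R)$.

\begin{lemma}\label{blocks}
Let $p_1,\dots,p_r$ be the projections of an orthogonal decomposition of $V$
into graded subspaces, and let $a_1,\dots,a_r$ be distinct complex numbers.
Let $A$ be a self-adjoint operator over a test algebra $R$, with
$A\equiv\sum a_ip_i\bmod\m$. Then there is $h\in G(R)$, $h\equiv1\bmod\m$,
such that $hAh^{-1}$ commutes with every $p_i$.
\end{lemma}

\begin{proof}
Put $A^{ij}=p_iAp_j$, so that $(A^{ij})^*=A^{ji}$. Suppose that
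$A^{ij}\equiv0\bmod\m^k$ for all $i\ne j$, as is the case for $k=1$. The
nilpotent operator
\[ Z=\sum_{i\neq j}\frac{A^{ij}}{a_i-a_j} \]
satisfies $Z^*=-Z$, so that $\exp Z\in G(R)$. Modulo $\m^{k+1}$,
\[
 \exp(Z)\,A\,\exp(-Z)\equiv A+\Bigl[Z,\sum a_ip_i\Bigr]
 =A-\sum_{i\ne j}A^{ij}.
\]
This conjugate of $A$ therefore satisfies our assumptions with $k+1$ in place
of $k$. Repeat until $\m^k=0$.
\end{proof}

\subsection{}
For $\varphi\in(V^{\otimes N})^\vee$ and $u\in V^{\otimes N}$, the
\emph{matrix coefficient}
\[ c(\varphi,u):\ T\longmapsto\varphi(T^{\otimes N}u) \]
is a homogeneous polynomial of degree $N$ on $\End(V)$. Write
$e_J=e_{j_1}\otimes\dots\otimes e_{j_N}$, and let $(e^I)$ be the basis dual
to $(e_J)$. Then $c(e^I,e_J)=\pm T_{i_1j_1}\cdots T_{i_Nj_N}$.

\begin{lemma}\label{schur}
Let $\rho$ be an endomorphism of $V^{\otimes N}$ commuting with $\SN$. If
$c(\varphi,u)=c(\psi,w)$, then $\varphi(\rho u)=\psi(\rho w)$.
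\end{lemma}

\begin{proof}
Let $\Omega$ be the quotient of $(V^{\otimes N})^\vee\otimes V^{\otimes N}$
by the relations $\varphi\sigma^{-1}\otimes\sigma u=\varphi\otimes u$, for
$\sigma\in\SN$. As $T^{\otimes N}$ and $\rho$ commute with $\SN$, both $c$
and $\varphi\otimes u\mapsto\varphi(\rho u)$ factor through $\Omega$. It is
enough to see that $c$ is injective on $\Omega$.

In $\Omega$, permuting the pairs $(i_k,j_k)$ changes $e^I\otimes e_J$ at most
by a sign. The sign is $-1$ for the exchange of two adjacent equal pairs
$(i,j)$ with $T_{ij}$ odd. So $\Omega$ is spanned by those $e^I\otimes e_J$
whose pairs are in lexicographic order, with no odd pair repeated. Up to
sign, $c$ maps them to distinct members of the monomial basis.
\end{proof}

\section{Reduction of the FFT for $\OSp$ to diagonal matrices}

In this section $B$ is even, so that $G=\OSp(V)$.

\subsection{}\label{defF}
Let $P$ be a homogeneous polynomial of degree $2d$ on $\End(V)$. With $t$ an
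even indeterminate, define
\begin{equation}\label{F}
 F(A)=\text{coefficient of $t^d$ in }P\bigl((1+tA)^{1/2}\bigr),\qquad
 (1+tA)^{1/2}=\sum_{k\ge0}\binom{1/2}{k}t^kA^k .
\end{equation}
Only the terms with $k\le d$ contribute, and $t$ enters only through $tA$.
Hence $F$ is a polynomial on $\End(V)$, homogeneous of degree $d$.

\begin{thm}\label{key}
If $P$ is left invariant, then $P(T)=F(T^*T)$.
\end{thm}

\begin{proof}
Write $V$ as an orthogonal sum of even lines and odd planes, with projections
$p_1,\dots,p_r$. By \ref{taylor}, it suffices to treat an operator $T$ over a
test algebra $R$ with
\[ T\equiv p_1+2p_2+\dots+rp_r \mod\m. \]
Then $A=T^*T$ is invertible, and \ref{blocks} applies to it with $a_i=i^2$.
We obtain $h\in G(R)$ such that the self-adjoint operator $A'=hAh^{-1}$
preserves each summand.

On the $i$-th summand, $A'$ is a scalar $\lambda_i\in R_0$. For a line this
is clear. For a plane, take a basis $u,v$ with $B(u,v)=1$. By
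\ref{forms}(b), $A'u=u\lambda$ and $A'v=v\mu$ with $\lambda,\mu\in R_0$, and
$\lambda=B(A'u,v)=B(u,A'v)=\mu$. Thus
\[ A=\sum\lambda_iE_i,\qquad E_i=h^{-1}p_ih, \]
where the $E_i$ are self-adjoint orthogonal idempotents with sum $1$.

The polynomial $P(\sum x_iE_i)\in R[x_1,\dots,x_r]$ is homogeneous of degree
$2d$. Since the operators $\sum\pm E_i$ belong to $G(R)$, its values on
$\C^r$ do not depend on the signs of the $x_i$. Therefore
\begin{equation}\label{even}
 P\Bigl(\sum x_iE_i\Bigr)=Q(x_1^2,\dots,x_r^2),
\end{equation}
with $Q$ a homogeneous polynomial of degree $d$ with coefficients in $R$.

We make two substitutions in \eqref{even}. First, as
$\lambda_i\equiv i^2\bmod\m$, the binomial series gives $s_i\in R_0$ with
$s_i^2=\lambda_i$. The operator $S=\sum s_iE_i$ satisfies $S^*S=A$, so by
\eqref{polar}
\[ P(T)=P(S)=Q(\lambda_1,\dots,\lambda_r). \]
Second, $(1+tA)^{1/2}=\sum(1+t\lambda_i)^{1/2}E_i$, so that in $R[[t]]$
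\[ P\bigl((1+tA)^{1/2}\bigr)=Q(1+t\lambda_1,\dots,1+t\lambda_r). \]
As $Q$ is homogeneous of degree $d$, the coefficient of $t^d$ on the right is
$Q(\lambda_1,\dots,\lambda_r)$. Hence $F(A)=P(T)$.
\end{proof}

\begin{thm}[FFT]\label{fft}
For $N$ odd, the only invariant linear form on $V^{\otimes N}$ is $0$. For
$N=2d$, the space of invariant linear forms is spanned by the
$\beta\circ\sigma$, where $\beta=B^{\otimes d}$ and $\sigma\in\SN$.
\end{thm}

\begin{proof}
The first assertion holds because $-1\in G(\C)$. Let $N=2d$. The forms
$\beta\circ\sigma$ are invariant. Let $K\subset V^{\otimes N}$ be the
intersection of their kernels. We must show that an invariant form $f$
vanishes on $K$. Since $K$ is stable under $\SN$, Maschke's theorem provides
a projection $\rho$ of $V^{\otimes N}$ onto $K$ commuting with $\SN$.

Let $u\in K$. The polynomial $c(f,u)$ is left invariant. By \ref{key} and
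\ref{forms}(a), it is a linear combination of the products
\[
 B(Te_{j_1},Te_{j_2})\cdots B(Te_{j_{N-1}},Te_{j_N})=\pm\,c(\beta,e_J)(T).
\]
So $c(f,u)=c(\beta,w)$ for some $w\in V^{\otimes N}$. By \ref{schur}, and
because $\rho w\in K$,
\[ f(u)=f(\rho u)=\beta(\rho w)=0. \qedhere \]
\end{proof}

\begin{rems}\leavevmode
\begin{enumerate}[(i)]
\item The theorem also holds if $\OSp(V)$ is understood as the Harish-Chandra
pair $(\mathrm{O}(V_0)\times\mathrm{Sp}(V_1),\mathfrak{osp}(V))$. Over a test
algebra, any $g\in G(R)$ equals $g_0\exp Z$, where $g_0\in G(\C)$ is its
reduction and $Z=\log(g_0^{-1}g)$ lies in $(\mathfrak{osp}(V)\otimes\m)_0$. A
form invariant under the pair is therefore fixed by $G(R)$.

\item Let $f$ be any invariant polynomial on $V^N$, homogeneous of degree
$2d$, and let $\bar F(v,A)$ be the coefficient of $t^d$ in
$f((1+tA)^{1/2}v)$. Applying \ref{key} to the coefficients of $f(Tv)$, viewed
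as a polynomial in $v\in V^N$, gives $\bar F(v,T^*T)=f(Tv)$. When a
self-adjoint $A$ is identified with the form $B(\,\cdot\,,A\,\cdot\,)$, this
is an explicit formula for the extension obtained in \cite[Theorem 3.4]{DLZ}.
\end{enumerate}
\end{rems}

\section{The periplectic case}

\subsection{}
Suppose now that $B$ is odd. Then $V_0$ and $V_1$ are isotropic and dual to
each other, and $G$ is the periplectic super group. The projection $\pi$ onto
$V_0$ along $V_1$ satisfies $\pi^*=1-\pi$. The changes of sign used in \S3
will be replaced by a triangular factorization, which in dimension $1|1$ is
that of \cite[4.8]{DLZ}.

\begin{thm}\label{peri}
Theorems \ref{key} and \ref{fft} hold for $B$ odd.
\end{thm}

\begin{proof}
The deduction of \ref{fft} from \ref{key} is valid for either parity of $B$,
so we need only prove \ref{key}. Write $V$ as an orthogonal sum of subspaces
of dimension $1|1$, with projections $p_i$. As before, we may take
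$T\equiv\sum i\,p_i\bmod\m$, put $A=T^*T$, and find $h\in G(R)$ such that
$A'=hAh^{-1}$ preserves each summand. By \ref{forms}(b), $A'$ maps the odd
basis vector of each summand to a multiple of itself. In other words,
$\pi A'\pi^*=0$. The idempotent $\eps=h^{-1}\pi h$ thus satisfies
$\eps^*=1-\eps$ and $\eps A\eps^*=0$.

For even scalars $x,y$, put $X=x+yA$ and
\[ S(x,y)=\eps+\eps^*X\eps^*+\tfrac12\,\eps^*X\eps . \]
Its adjoint is $\eps^*+\eps X\eps+\frac12\eps^*X\eps$. Since
$\eps X\eps^*=0$,
\[ S(x,y)^*S(x,y)=\eps^*X\eps^*+\eps^*X\eps+\eps X\eps=X . \]
Let $Q(x,y)=P(S(x,y))\in R[x,y]$. By \eqref{polar}, $P(U)=Q(x,y)$ whenever
$U^*U=x+yA$ and this operator is invertible. We use this three times.

Take $U=zS(x,y)$, with $x,y,z$ complex, $z\neq0$, and $x+i^2y\ne0$ for
$1\le i\le r$. We get $Q(z^2x,z^2y)=z^{2d}Q(x,y)$ on a dense subset of
$\C^3$, so $Q$ is homogeneous of degree $d$. Next, $U=T$ gives $P(T)=Q(0,1)$.
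Finally, take $U=(1+tA)^{1/2}$ over the test algebra $R[t]/(t^{d+1})$. It
shows that $F(A)$ is the coefficient of $t^d$ in $Q(1,t)$, which is $Q(0,1)$.
\end{proof}

\section{The super Pfaffian}

\subsection{}
Let $B$ be even again, with $\dim V=m|2n$ and $m\geq1$. Choose a homogeneous
basis of $V$ whose even part is orthonormal. The coordinates of
$(v_1,\dots,v_m)\in V^m$ form an $m\times m$ matrix $X$ of even variables and
a $2n\times m$ matrix $\Theta$ of odd variables, with one column for each
$v_j$. Invert $\det X$ and put $\Xi=\Theta X^{-1}$. For a constant matrix
$J$, the Gram matrix is
\[
 \bigl(B(v_i,v_j)\bigr)=X^{\top}X+\Theta^{\top}J\Theta
 =X^{\top}(1+\Xi^{\top}J\,\Xi)X .
\]
The square root of its determinant which reduces to $\det X$ at $\Theta=0$ is
\[ \Delta=\det X\cdot\det(1+\Xi^{\top}J\,\Xi)^{1/2}, \]
where the binomial series terminates. Sergeev's \emph{super Pfaffian} is
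$\Delta^{2n+1}$. Other proofs of the next theorem are in
\cite[Theorem 5.4]{DLZ} and in \cite{LZ2}.

\begin{thm}
The super Pfaffian $\Delta^{2n+1}$ is a polynomial on $V^m$.
\end{thm}

\begin{proof}
We have $\Delta^{2n+1}=(\det X)^{2n+1}H(\Xi)$, where $H$ is a polynomial with
constant coefficients. Up to a scalar, each monomial of $H$ is a product of
$2n$ factors $\xi_{j_1}\cdots\xi_{j_k}$ with $k\ge0$, one for each row $\xi$
of $\Xi$. If $\theta$ is the corresponding row of $\Theta$, then
$\xi=\theta X^{-1}$. As the $\theta_i$ anticommute,
\[
 \xi_{j_1}\cdots\xi_{j_k}=\sum_{i_1<\dots<i_k}
 \theta_{i_1}\cdots\theta_{i_k}\,
 \det\bigl((X^{-1})_{i_aj_b}\bigr)_{1\le a,b\le k}.
\]
By Jacobi's identity, a $k\times k$ minor of $X^{-1}$ is, up to sign, an
$(m-k)\times(m-k)$ minor of $X$ divided by $\det X$. Each of the $2n$ factors
therefore becomes a polynomial on multiplication by $\det X$. Hence
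$(\det X)^{2n}H(\Xi)$ is already a polynomial.
\end{proof}

\end{document}
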